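# Existence and completeness for all compact Poisson spaces, and Murphy's law on projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved an existence theorem for deformations of compact holomorphic Poisson manifolds, under an analytic hypothesis and a vanishing hypothesis, and a completeness theorem over smooth bases. We prove that every compact Poisson complex space, possibly singular or non-reduced, has a convergent Kuranishi family. We give a necessary and sufficient criterion for versality over an arbitrary base. We then show that every singularity of finite type over $\mathbb Z$ occurs, up to a smooth factor, as the Kuranishi space of a Poisson structure on a projective space.

## 1. Introduction

### Definitions

A *Poisson space* $(X,\pi)$ is a complex space with a Lie bracket on $\mathcal O_X$ that is a derivation in each variable. A *Poisson family* over a complex space $S$ is a proper flat map $\mathcal X\to S$ with an $\mathcal O_S$-bilinear Poisson bracket. A *deformation* of $(X,\pi)$ is a Poisson family over a germ $(S,0)$ whose central fibre is identified with $(X,\pi)$. For smooth $X$ and $S$, these are the Poisson analytic families of [K1].

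A family $\xi$ over $S$ is *versal at $s$* if it has the following property. Let $\eta$ be a Poisson family over a germ $(T,0)$, and let $(T',0)$ be a closed subgerm. Then every pair consisting of a map $h':(T',0)\to(S,s)$ and an isomorphism $\eta|_{T'}\cong h'^*\xi$ extends to $T$. Taking $T'=\{0\}$ shows that a versal family is complete in the sense of [K1]. If the property is required only for Artinian $T$, we call $\xi$ *formally versal*.

Let $T^1$ be the set of isomorphism classes of first-order deformations of $(X,\pi)$. Every deformation has a Kodaira–Spencer map $\kappa:T_0S\to T^1$. A *Kuranishi family* is a versal deformation for which $\kappa$ is bijective.

On a Poisson manifold, $\Theta^\bullet$ denotes the complex $\Theta\to\wedge^2\Theta\to\cdots$ with differential $[\pi,-]$ and with $\Theta$ in degree $0$.

### Previous results

For a compact Poisson **manifold** $X$, Kim [K1] proved two theorems.

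* *Existence.* Suppose that $\mathbb H^2(X,\Theta^\bullet)=0$ and that the Laplacian of $\bar\partial+[\pi,-]$ is strongly elliptic and of diagonal type. Then there is a deformation over a smooth base with bijective $\kappa$.
* *Completeness.* A deformation over a smooth base with surjective $\kappa$ is complete for deformations over smooth bases.

In the preface of [K2] he conjectured that a Kuranishi family exists without the vanishing hypothesis. For manifolds, this is within reach of Kuranishi's elliptic method. Compare Gualtieri's theorem for generalized complex structures [Gu] and the general theorem of Meersseman and Nicolau [MN]. That method does not apply to singular spaces.

Without Poisson structures, the singular case is due to Grauert [Gr] and Douady [Do]. For singular Poisson varieties there is a formal theory [GK, K2], with much stronger results in the symplectic case [Na].

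Vakil [Va] showed that deformation spaces of complex structures realize all singularity types over $\mathbb Z$. This says nothing about Poisson structures on a rigid manifold such as $\mathbb P^n$. Matviichuk, Pym and Schedler [MPS] described the deformation spaces of normal crossings log symplectic structures. On $\mathbb P^{2n}$ these can be singular, but they are constructible vector bundles over a smooth space.

### Results

**Theorem A (existence).** Every compact Poisson space $(X,\pi)$ has a Kuranishi family $\xi_K$ over an analytic germ $(K,0)$, unique up to isomorphism. It is versal at every point of $K$ near $0$. If $X$ has no nonzero global Poisson vector field, then every deformation is induced from $\xi_K$ by a unique map.

Thus $T^1=T_0K$ is a finite-dimensional vector space. Every $\kappa$ is linear, being the differential of a classifying map.

Now let $\xi$ be a deformation over any germ $S$. Write $\mathcal O_{S,0}=\mathcal O/I$, where $\mathcal O=\mathbb C\{t_1,\dots,t_r\}$ has maximal ideal $\mathfrak m$ and $I\subset\mathfrak m^2$. By Artin–Rees, we can fix $N\ge2$ with $I\cap\mathfrak m^N\subset\mathfrak mI$. Call $\xi$ *maximal* if there is no ideal $I'$ with $\mathfrak mI\subset I'\subsetneq I$ such that the restriction of $\xi$ to $\mathcal O/(I+\mathfrak m^N)$ extends over $\mathcal O/(I'+\mathfrak m^N)$. This is a condition on a finite jet of $\xi$. It holds automatically if $S$ is smooth.

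**Theorem B (completeness).** For a deformation $\xi$ of any compact Poisson space over any germ $S$, the following are equivalent:

1. $\xi$ is versal;
2. $\kappa$ is surjective and $\xi$ is maximal;
3. every classifying map $S\to K$ is smooth.

**Theorem C (cohomological form).** Suppose in addition that $X$ is a manifold or, more generally, is Cohen–Macaulay with singular locus of codimension at least $3$. Put $\mathbb H^i=\mathbb H^i(X_{\rm reg},\Theta^\bullet)$. Then $T^1=\mathbb H^1$. Each deformation $\xi$ has a linear obstruction map $\mathrm{ob}_\xi:(I/\mathfrak mI)^*\to\mathbb H^2$, and $\xi$ is versal if and only if $\kappa$ is surjective and $\mathrm{ob}_\xi$ is injective. The germ $K$ is defined in $\mathbb H^1$ by at most $\dim\mathbb H^2$ equations. In particular, it is smooth if $\mathbb H^2=0$.

This contains both theorems of [K1], with no hypothesis on a Laplacian. The next theorem determines which singularities $K$ can have when $X$ is a projective space.

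**Theorem D (Murphy's law).** Let $Y$ be a scheme of finite type over $\mathbb Z$, and let $y_0\in Y(\mathbb C)$. There are integers $n,b$ and a holomorphic Poisson structure on $\mathbb P^n$ whose Kuranishi space satisfies
$$(K,0)\cong(Y_{\mathbb C}^{\rm an},y_0)\times(\mathbb C^b,0)$$
as possibly non-reduced germs. Conversely, the Kuranishi space of any Poisson structure on $\mathbb P^n$, multiplied by a suitable smooth germ, is a germ $(Y_{\mathbb C}^{\rm an},y_0)$ of this kind.

For example, take $Y=\operatorname{Spec}\mathbb Z[t]/(t^m)$ with $m\ge 2$. Then some Poisson structure on a projective space has a first-order deformation that extends over $\mathbb C[t]/(t^m)$ but not over $\mathbb C[t]/(t^{m+1})$. The scheme of Poisson structures on that projective space has an irreducible component of generic multiplicity $m$.

To my knowledge, Theorems A–C for singular $X$ and Theorem D are new. Theorems A–C combine classical representability theorems with standard slicing and obstruction arguments. Theorem D needs a new construction. We do not give a cohomological description of the equations of $K$ for arbitrary singularities, and in Theorem D the dimension $n$ depends on $Y$.

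## 2. Existence

A map is *smooth* if it is locally a projection $T\times\mathbb C^k\to T$. A map of analytic germs is smooth if and only if it has the lifting property for closed embeddings of Artinian germs. It then has this property for all closed embeddings of germs.

We use three published results.

* **(F1)** Every compact complex space is a fibre of a proper flat family $\mathcal X\to S$ which, as a family of complex spaces, is formally versal at every point of $S$. Existence is in [Gr, Do], and openness of versality is in [Bi, Fl1].
* **(F2)** Let $\mathcal X\to S$ be proper, and let $\mathcal F,\mathcal G$ be coherent sheaves on $\mathcal X$ with $\mathcal G$ flat over $S$. Then $T\mapsto\operatorname{Hom}(\mathcal F_T,\mathcal G_T)$ is represented by a linear fibre space over $S$ ([Fl2]; see also [FL, Theorem 2.3]). In particular, the vanishing of a given homomorphism is represented by a closed subspace of $S$.
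* **(F3)** For two proper flat families over the same base, the functor of isomorphisms is represented by a complex space. It is an open subspace of the relative Douady space [Po] of their fibre product.

Let $\mathcal X\to S$ be proper and flat. A relative alternating biderivation is a homomorphism $\Omega^2_{\mathcal X/S}\to\mathcal O_{\mathcal X}$. Its Jacobiator is an alternating triderivation, hence a homomorphism $\Omega^3_{\mathcal X/S}\to\mathcal O_{\mathcal X}$. Formation of the Jacobiator commutes with base change, as one checks on local coordinate functions. Applying (F2) twice, we obtain a complex space $\operatorname{Pois}(\mathcal X/S)$ representing
$$T\longmapsto\{\mathcal O_T\text{-bilinear Poisson brackets on }\mathcal X_T\}.$$

Similarly, let $\xi$ and $\eta$ be Poisson families over $S$ and $T$. Poisson isomorphisms between their pullbacks are represented by a space $\operatorname{Isom}(\xi,\eta)$ over $S\times T$. It is the closed subspace of the space in (F3) on which the two brackets agree.

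**Lemma 1.** The following are equivalent:

(i) $\xi$ is formally versal at $s$;

(ii) for every $\eta$, the map $\operatorname{Isom}(\xi,\eta)\to T$ is smooth at all points over $s$;

(iii) $\xi$ is versal at $s$.

*Proof.* Condition (i), applied to pullbacks of $\eta$ to Artinian germs, is the Artinian lifting property for the map in (ii). So (i) implies (ii). A pair as in the definition of versality is a section of this map over $T'$. Such sections of a smooth map extend, so (ii) implies (iii). Clearly (iii) implies (i). ∎

**Lemma 2.** If $a:(R,r)\to(S,s)$ is smooth, then $\xi$ is versal at $s$ if and only if $a^*\xi$ is versal at $r$.

*Proof.* Suppose $\xi$ is versal and $h':T'\to R$ is given. Extend $ah'$ together with the given isomorphism, then lift the extension to $R$ compatibly with $h'$. Conversely, given $h':T'\to S$, lift it to $R$, extend it there, and compose with $a$. ∎

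**Lemma 3.** If $\mathcal X\to S$ is formally versal everywhere as a family of complex spaces, then the tautological Poisson family over $P=\operatorname{Pois}(\mathcal X/S)$ is versal everywhere.

*Proof.* Consider an extension problem $(\eta,T'\subset T,h')$ with $T$ Artinian. Forgetting brackets, extend the map $T'\to S$ and the isomorphism to $T$. Transport the bracket of $\eta$ to $\mathcal X_T$. This defines a map $T\to P$ that solves the problem. Now apply Lemma 1. ∎

**Lemma 4.** Let $\xi$ be a versal deformation over $(P,0)$. The tangent vectors inducing the trivial first-order deformation form a linear subspace $W\subset T_0P$. Let $g_1,\dots,g_k$ be functions vanishing at $0$ whose differentials restrict to a basis of $W^*$. Then the restriction of $\xi$ to $K=\{g_1=\dots=g_k=0\}$ is a Kuranishi family. If $\xi$ is versal at all points near $0$, then so is $\xi|_K$.

*Proof.* Let $R=\operatorname{Isom}(\xi,\xi)$, with projections $a,b:R\to P$, and let $e\in R$ be the identity of the central fibre. Both projections are smooth at $e$, by Lemma 1.

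Two vectors $v,v'$ induce isomorphic deformations exactly when $(v,v')$ lies in the image of $(da,db):T_eR\to T_0P\oplus T_0P$. This image is a linear subspace containing the diagonal. Hence $W=da(\ker db)$, and $\kappa(v)=\kappa(v')$ exactly when $v-v'\in W$. Since $\kappa$ is surjective and $T_0K$ is complementary to $W$, the map $T_0K\to T^1$ is bijective.

Put $R'=a^{-1}(K)$. The map $a:R'\to K$ is smooth at $e$, by base change. Near $e$, write $R=P\times\mathbb C^l$ with $b$ the projection. The functions $g_i\circ a$ have independent differentials on $\ker db$, so they are part of a system of fibre coordinates. Thus $b:R'\to P$ is also smooth at $e$.

On $R'$ we have $a^*(\xi|_K)\cong b^*\xi$. By Lemma 2, for $r\in R'$ near $e$, the family $\xi|_K$ is versal at $a(r)$ whenever $\xi$ is versal at $b(r)$. Since $a:R'\to K$ is open near $e$, both versality assertions follow. ∎

*Proof of Theorem A.* Existence and versality near $0$ follow from (F1) and Lemmas 3 and 4.

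Two Kuranishi families induce each other by maps that are bijective on tangent spaces. The two composites give surjective endomorphisms of Noetherian local rings, so they are isomorphisms. This proves uniqueness.

Finally, let $\eta$ be a deformation over $T$. The map $\operatorname{Isom}(\xi_K,\eta)\to T$ is smooth at the point given by the identity of $X$. A tangent vector to its fibre consists of a vector $v\in T_0K$ and a trivialization of the corresponding first-order deformation. Then $v=0$, and the trivialization is a global Poisson vector field. If all such fields vanish, the map is an isomorphism of germs, so it has a unique section. ∎

## 3. Completeness and obstructions

*Proof of Theorem B.* The implication (3)⇒(1) is Lemma 2.

(1)⇒(2). Surjectivity of $\kappa$ is clear. Suppose that an ideal $I'$ violates maximality. Put $A'=\mathcal O/(I'+\mathfrak m^N)$ and $A=\mathcal O/(I+\mathfrak m^N)$. By the choice of $N$, the kernel $J$ of $A'\to A$ is $I/I'\neq0$, and $\mathfrak mJ=0$.

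Versality lifts $\mathcal O/I\to A$ to a homomorphism $\mathcal O/I\to A'$. The resulting map $\mathcal O\to A'$ agrees with the projection modulo $J$. Since $\mathfrak mJ=0$, the two maps agree on $\mathfrak m^2$, which contains $I$. So the projection kills $I$, contradicting $J\ne0$.

(2)⇒(3). Embed $K$ in $(\mathbb C^m,0)$ with $m=\dim T^1$. Extend a classifying map to $F:(\mathbb C^r,0)\to(\mathbb C^m,0)$. Since $\kappa$ is surjective, $F$ is a submersion.

Let $I_1\subset I$ be the ideal of $F^{-1}(K)$. If $I_1\neq I$, then $I'=I_1+\mathfrak mI\ne I$ by Nakayama's lemma, and $F^*\xi_K$ gives an extension that violates maximality. Hence $S=F^{-1}(K)$, which is smooth over $K$. ∎

**Lemma 5.** Let $X$ be as in Theorem C, and let $j:U=X_{\rm reg}\to X$ be the inclusion. Over any Artinian local algebra $A$, restriction is an equivalence between flat Poisson deformations of $X$ and of $U$.

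*Proof.* Scheja's extension theorem [Sc] gives $j_*\mathcal O_U=\mathcal O_X$ and $R^1j_*\mathcal O_U=0$ under our hypotheses.

Let $U_A$ be a deformation of $U$. Induction on length gives $R^1j_*(\mathcal O_{U_A}\otimes_AM)=0$ for every finite $A$-module $M$. So $M\mapsto j_*(\mathcal O_{U_A}\otimes_AM)$ is exact. Using a presentation of $M$, we see that it equals $\mathcal A\otimes_AM$, where $\mathcal A=j_*\mathcal O_{U_A}$. Thus $\mathcal A$ is $A$-flat and reduces to $\mathcal O_X$. It inherits the bracket.

Locally embed $X$ in an open set $B\subset\mathbb C^e$, and lift the coordinates to $\mathcal A$. The lifts define a morphism $U_A\to B$, hence a homomorphism $\mathcal O_B\otimes A\to\mathcal A$. This is surjective, because it is surjective modulo $\mathfrak m_A$. Also, $\mathcal A$ is $\mathcal O_B$-coherent, being an iterated extension of copies of $\mathcal O_X$. So $(X,\mathcal A)$ is a complex space.

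Conversely, for a deformation $X_A$ of $X$, induction on length gives $\mathcal O_{X_A}=j_*\mathcal O_{U_A}$. So the two constructions are inverse to each other. ∎

*Proof of Theorem C.* By Lemma 5, we may use the usual Čech calculation on $U$ (compare [K2]). Fix a Stein cover $(U_i)$. A deformation over $A$ is given by Poisson bivectors $\pi_i$ on $U_i\times\operatorname{Spec}A$ and gluing automorphisms $g_{ij}\in\exp(\Theta(U_{ij})\otimes\mathfrak m_A)$.

Let $A'\to A$ be a surjection whose kernel $J$ is killed by $\mathfrak m_{A'}$. Lift the $\pi_i$ and $g_{ij}$ arbitrarily to $A'$. Define cochains with coefficients in $J$ by
$$a_i=\tfrac12[\pi_i,\pi_i],\qquad b_{ij}=g_{ij}\pi_j-\pi_i,\qquad g_{ij}g_{jk}=(1+c_{ijk})g_{ik}.$$
Write $d=[\pi,-]$, and write $\check\delta$ for the Čech differential. Then
$$da=0,\qquad\check\delta a=db,\qquad\check\delta b=-dc,\qquad\check\delta c=0.$$
The first identity follows from $[\pi_i,[\pi_i,\pi_i]]=0$, and the second from applying $g_{ij}$ to $a_j$. The third follows by computing $g_{ij}g_{jk}\pi_k$ in two ways, and the fourth from associativity.

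Changing the lifts by $(\beta_i,\gamma_{ij})$ adds the total coboundary $(d\beta,\ \check\delta\beta-d\gamma,\ \check\delta\gamma)$. We therefore get a class in $\mathbb H^2\otimes J$ that vanishes exactly when the deformation lifts. It is compatible with passing to quotients of $J$. The same formulas for $\mathbb C[\epsilon]\to\mathbb C$ give $T^1=\mathbb H^1$.

Apply this to the restriction of $\xi$ and the surjection $\mathcal O/(\mathfrak mI+\mathfrak m^N)\to\mathcal O/(I+\mathfrak m^N)$. The class lies in $\mathbb H^2\otimes I/\mathfrak mI$, and this defines $\mathrm{ob}_\xi$. An extension over $\mathcal O/(I'+\mathfrak m^N)$ exists exactly when $\mathrm{ob}_\xi$ kills $(I/I')^*$. Hence $\xi$ is maximal exactly when $\mathrm{ob}_\xi$ is injective, and Theorem B gives the criterion.

For $\xi=\xi_K$ we obtain $\dim I/\mathfrak mI\le\dim\mathbb H^2$. The left side is the minimal number of equations of $K$. ∎

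## 4. Forcing a torus symmetry

Put $\mathfrak X^k=H^0(\mathbb P^n,\wedge^k\Theta)$, and let $\operatorname{Pois}\subset\mathfrak X^2$ be the subscheme $[\pi,\pi]=0$. Since $H^1(\mathbb P^n,\Theta)=0$, the family $\mathbb P^n\to\{\mathrm{pt}\}$ is formally versal as a family of complex spaces. By Lemma 3 and Theorem B,
$$(\operatorname{Pois},\pi)\cong K\times(\mathbb C^k,0)$$
for some $k$. The scheme $\operatorname{Pois}$ is defined by quadrics with integer coefficients. This proves the converse in Theorem D.

For the direct statement, we first modify a Poisson structure so that all its deformations are equivalent to ones invariant under a given torus. The idea is related to the stability of generic diagonal Poisson structures [LP]. The weight calculation is a standard one; compare [LM].

Let $H$ be a subtorus of the diagonal torus of $G=PGL_{n+1}$, with Lie algebra $\mathfrak h$. Write $\mathfrak X^k=\mathfrak X^k_0\oplus\mathfrak X^k_*$, where $\mathfrak X^k_0$ is the $H$-invariant part and $\mathfrak X^k_*$ is the sum of the other weight spaces. Put $\operatorname{Pois}^H=\operatorname{Pois}\cap\mathfrak X^2_0$.

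An element $q\in\wedge^2\mathfrak h$ has zero Schouten bracket with every $H$-invariant polyvector field. So for $\varepsilon\neq0$, the map $\sigma\mapsto q+\varepsilon\sigma$ is an automorphism of the scheme $\operatorname{Pois}^H$.

**Proposition 6.** Suppose $\dim H\ge4$, and let $\sigma\in\operatorname{Pois}^H$. For generic $q\in\wedge^2\mathfrak h$ and small $\varepsilon$, the tautological family over $\operatorname{Pois}^H$ is versal at $\pi=q+\varepsilon\sigma$.

*Proof.* We first show that the complex
$$\mathfrak X^1_*\xrightarrow{[\pi,-]}\mathfrak X^2_*\xrightarrow{[\pi,-]}\mathfrak X^3_*\tag{1}$$
is exact. By semicontinuity of ranks, it suffices to treat $\varepsilon=0$.

The Lie algebra $\mathfrak d$ of the full diagonal torus is spanned by $E_i=x_i\partial_{x_i}$ for $0\le i\le n$, subject to $\sum E_i=0$. Let $w\in\mathbb Z^{n+1}$ with $\sum w_i=0$. A nonzero polyvector field $x^w\alpha$, with $\alpha\in\wedge^\bullet\mathfrak d$, is regular along $x_i=0$ exactly when either $w_i\ge0$, or $w_i=-1$ and $E_i$ divides $\alpha$. So the weights that occur have all $w_i\ge-1$, and the weight-$w$ part of $\mathfrak X^\bullet$ is
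$$x^w\Big(\bigwedge_{i\in J}E_i\Big)\wedge\wedge^\bullet(\mathfrak d/\mathfrak d_J),\qquad J=\{i:w_i=-1\},\quad\mathfrak d_J=\langle E_i:i\in J\rangle.$$
On this space, $[q,-]$ is exterior multiplication by $\pm\iota_wq$. This Koszul complex is exact if $\iota_wq\notin\mathfrak d_J$.

Only finitely many weights occur in $\mathfrak X^2_*$. Each has $|J|\le2$ and $w|_{\mathfrak h}\neq0$. The linear map $q\mapsto\iota_wq$ sends $\wedge^2\mathfrak h$ onto $\ker(w|_{\mathfrak h})$, which has dimension at least $3$. So a generic $q$ satisfies $\iota_wq\notin\mathfrak d_J$ for all these weights, and (1) is exact.

Choose a complement $C$ to $[\pi,\mathfrak X^1_*]$ in $\mathfrak X^2_*$, and put $\Sigma=\mathfrak X^2_0\oplus C$. The action map $G\times\Sigma\to\mathfrak X^2$ is a submersion at $(1,\pi)$. Since $\operatorname{Pois}$ is $G$-invariant, base change shows that
$$G\times(\operatorname{Pois}\cap\Sigma)\longrightarrow\operatorname{Pois}\tag{2}$$
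is smooth at $(1,\pi)$.

Let $(R,\mathfrak n)$ be the local ring of $\operatorname{Pois}\cap\Sigma$ at $\pi$. Write the tautological bivector as $\alpha+\nu$, with $\alpha\in\mathfrak X^2_0\otimes R$ and $\nu\in C\otimes R$. Let $\mathfrak a\subset\mathfrak n$ be the ideal generated by the coordinates of $\nu$. The $\mathfrak X^3_*$-component of the Jacobi identity is
$$2[\alpha,\nu]+[\nu,\nu]_*=0.$$
So $[\pi,\nu]$ has coefficients in $\mathfrak n\mathfrak a$. By exactness of (1), $[\pi,-]$ is injective on $C$. Hence $\mathfrak a\subset\mathfrak n\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma.

Thus $\operatorname{Pois}\cap\Sigma=\operatorname{Pois}^H$ as germs at $\pi$. The pullback of the tautological family along (2) is isomorphic to its pullback along the projection $G\times\operatorname{Pois}^H\to\operatorname{Pois}^H$. Two applications of Lemma 2 finish the proof. ∎

## 5. Encoding equations in the Jacobi identity

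From now on, $(Y,y_0)$ denotes the analytic germ in Theorem D.

### Points and lines

Let $V$ be a three-dimensional vector space. Given finite sets $\mathcal P,\mathcal L$ and a subset $\mathcal I\subset\mathcal P\times\mathcal L$, define the scheme
$$\operatorname{Inc}=\{(p_i,l_k)\in V^{\mathcal P}\times(V^*)^{\mathcal L}:\ l_k(p_i)=0\text{ for }(i,k)\in\mathcal I\}.$$
The next lemma is von Staudt's construction, the easy part of the Mnëv universality theorem used in [Va]. We impose no non-incidence conditions, and different labels may denote the same point or line.

**Lemma 7.** One can choose $\mathcal P,\mathcal L,\mathcal I$ and a point $\omega=(p_i^0,l_k^0)\in\operatorname{Inc}$ such that:

1. all $p_i^0$ and $l_k^0$ are nonzero;
2. two disjoint quadruples in $\mathcal P$ are projective frames at $\omega$;
3. there is an isomorphism $(\operatorname{Inc},\omega)\cong(Y,y_0)\times(\text{smooth germ})$ whose first component is invariant under $GL(V)$ and under rescaling each $p_i$ and $l_k$.

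*Proof.* Near $y_0$, present $Y$ by equations $g_j(\tau)=h_j(\tau)$, where $g_j,h_j$ are polynomials in $\tau_1,\dots,\tau_r$ with nonnegative integer coefficients.

Start with four points forming a frame. Passing to projective classes and normalizing this frame removes only a smooth factor. So we may work in the plane with affine coordinates $(x,y)$, the frame being $(0,0)$, $(1,1)$, and the points at infinity on the two axes.

We may add a line required to pass through two existing points that are distinct at the base configuration. Over any local ring this line is uniquely determined by a cross product, so the germ of projective configurations does not change. The same holds for adding the intersection point of two distinct lines. In this way, add the diagonal, the line at infinity, and their intersection.

Next add $r$ points required only to lie on the diagonal. They are $(\tau_j,\tau_j)$, and we take their base positions from $y_0$. The germ is now $(\mathbb C^r,y_0)$.

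Call a polynomial $g$ *constructed* if $(g,g)$ is a point of the configuration. Thus $0$, $1$ and the $\tau_j$ are constructed. If $g$ and $h$ are constructed, vertical and horizontal lines give the point $(g,h)$. Joining $(0,0)$ to $(1,g)$ gives the line $y=gx$. Joining $(0,g)$ to the diagonal's point at infinity gives the line $y=x+g$. Intersect these two lines with $x=h$, and move horizontally to the diagonal. This constructs $gh$ and $g+h$. All these joins and intersections involve distinct elements, whatever the values of $g$ and $h$.

Construct all $g_j$ and $h_j$, and require the points $(g_j,h_j)$ to lie on the diagonal. The germ becomes $(Y,y_0)$. Finally, add four unconstrained points in general position, which contributes a smooth factor. ∎

### The bivector

Let $\mathcal N=(\mathcal P\times\mathcal L)\setminus\mathcal I$. We introduce coordinates on an affine chart $\mathbb C^n\subset\mathbb P^n$, listed below. We call $c_i,d_i,e_k$ the *sources*. The weights lie in the free abelian group on symbols $U_i,D_i,F_k,Z_s$.

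| Index | Coordinates | Weights, in the same order |
|---|---|---|
| | a basis $v_1,v_2,v_3$ of $V$ | $0,\ 0,\ 0$ |
| $i\in\mathcal P$ | $u_i,\ c_i,\ d_i$ | $U_i,\ U_i-D_i,\ D_i$ |
| $k\in\mathcal L$ | $f_k,\ e_k$ | $F_k,\ 2F_k$ |
| $(i,k)\in\mathcal N$ | $a_{ik}$ | $2F_k-D_i$ |
| $s$ a source | $z_s,\ y_s$ | $Z_s,\ 2Z_s-\operatorname{wt}(s)$ |

Elements of $V$ are now linear functions, and elements of $V^*$ are constant vector fields. Let $H$ be generated by the torus acting with these weights and by the homotheties of $\mathbb C^n$. Then $\dim H\geq4$.

A bivector field on $\mathbb P^n$ that is invariant under homotheties is homogeneous quadratic on $\mathbb C^n$. Conversely, quadratic bivector fields extend to $\mathbb P^n$, because they are sums of products of linear vector fields. So $\mathfrak X^2_0$ is spanned by the monomials
$$xx'\,\partial_t\wedge\partial_{t'}\qquad\text{with}\qquad\operatorname{wt}x+\operatorname{wt}x'=\operatorname{wt}t+\operatorname{wt}t'.$$
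We call $x,x'$ the *outputs* and $t,t'$ the *inputs* of the monomial.

The following bivector fields are $H$-invariant, for $p_i\in V$, $l_k\in V^*$ and scalars $\alpha_{ik},\beta_{ik},\gamma_s$:
$$\begin{gathered}
P_i=u_ip_i\,\partial_{c_i}\wedge\partial_{d_i},\qquad L_k=f_k^2\,l_k\wedge\partial_{e_k},\qquad \Gamma_s=\gamma_sz_s^2\,\partial_s\wedge\partial_{y_s},\\
A_{ik}=\alpha_{ik}u_ia_{ik}\,\partial_{c_i}\wedge\partial_{e_k},\qquad B_{ik}=\beta_{ik}f_k^2\,\partial_{a_{ik}}\wedge\partial_{d_i}\qquad((i,k)\in\mathcal N).
\end{gathered}\tag{3}$$
The terms $P_i$ and $L_k$ encode the incidences. The terms $A_{ik}$ and $B_{ik}$ absorb the equations for pairs in $\mathcal N$. The terms $\Gamma_s$ will exclude unwanted deformations.

Let $\rho$ be the sum of all the terms in (3). Only the $v_j$ and the $a_{ik}$ occur both as inputs and as outputs. So the Jacobiator of $\rho$ vanishes on all coordinate triples except $(c_i,d_i,e_k)$. There it equals $u_if_k^2\,l_k(p_i)$ for $(i,k)\in\mathcal I$, and $u_if_k^2\,(l_k(p_i)-\alpha_{ik}\beta_{ik})$ for $(i,k)\in\mathcal N$. Thus $[\rho,\rho]=0$ is equivalent to
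$$l_k(p_i)=0\ \text{ on }\mathcal I,\qquad l_k(p_i)=\alpha_{ik}\beta_{ik}\ \text{ on }\mathcal N.\tag{4}$$

Let $\sigma\in\operatorname{Pois}^H$ be the value of $\rho$ at $(p,l)=\omega$, $\alpha_{ik}=\gamma_s=1$ and $\beta_{ik}=l^0_k(p^0_i)$.

**Proposition 8.** There is an isomorphism
$$(\operatorname{Pois}^H,\sigma)\cong(\operatorname{Inc},\omega)\times(\text{smooth germ})$$
whose first component reads off the coefficients $p_i$ and $l_k$.

For the proof, divide the coordinates into *blocks*. One block is $\{v_1,v_2,v_3\}$, and every other coordinate is a block by itself. Different blocks have different weights. The *multidegree* $w$ of a monomial polyvector field assigns to each block $b$ the number $w_b$ of outputs in $b$ minus the number of inputs in $b$. Multidegrees add under the Schouten bracket.

**Lemma 9.** An invariant monomial bivector of nonzero multidegree is of one of three kinds:

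(a) it occurs in (3);

(b) it involves no $y_s$ or $z_s$, and has a source as an output;

(c) all its inputs and outputs are among the $a_{ik}$.

*Proof.* No block contains both an input and an output. Otherwise the remaining input and output would have equal weights, and the multidegree would be zero. Also, $w_x\ge-1$ for each coordinate $x\notin V$.

Suppose that $y_s$ or $z_s$ occurs. The coefficient of $Z_s$ gives $2w_{y_s}+w_{z_s}=0$, so $(w_{y_s},w_{z_s})=(-1,2)$. The remaining input has the weight of $s$. This is the monomial of $\Gamma_s$.

Now suppose that no $y_s$ or $z_s$ occurs, and that no source is an output. The coefficient of $U_i$ gives $w_{u_i}=-w_{c_i}\in\{0,1\}$. The coefficient of $F_k$ shows that $w_{f_k}$ is even, so $w_{f_k}\in\{0,2\}$. There are four cases.

* *The outputs are $f_k,f_k$.* No $c_i$ is an input, and the input weights sum to $2F_k$. The inputs are therefore $v_j,e_k$ or $a_{ik},d_i$. These monomials occur in $L_k$ and $B_{ik}$.
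* *The outputs are $u_i,u_j$.* The inputs must be $c_i,c_j$, and the $D$-coefficients do not match. This case does not occur.
* *Exactly one output is some $u_i$.* Then $c_i$ is an input. The other output $x$ is some $v$ or $a$, and the other input has weight $\operatorname{wt}x+D_i$. So either $x\in V$ and that input is $d_i$, or $x=a_{ik}$ and that input is $e_k$. These monomials occur in $P_i$ and $A_{ik}$.
* *Both outputs are among the $v$ and $a$.* The inputs are among the $v,a,d,e$. The functional $D_i\mapsto2$, $F_k\mapsto1$ vanishes on the weights of $v,a$ and is positive on those of $d,e$. So the inputs are also among the $v$ and $a$. By the $D$-coefficients, equally many $a$'s occur on both sides. If that number is $0$ or $1$, the multidegree is zero. Otherwise we are in case (c). ∎

*Proof of Proposition 8.* Let $R$ be any analytic local algebra, possibly non-reduced. Let $\Pi\in\mathfrak X^2_0\otimes R$ reduce to $\sigma$, and write $\Pi=\sum\Pi_w$ by multidegree. We solve $[\Pi,\Pi]=0$.

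Use the notation (3) for the components of kind (a). The $\alpha_{ik}$ and $\gamma_s$ are units of $R$, and each $p_i$ and $l_k$ has a unit coordinate.

*Step 1: the components of kind (b) vanish.* Let $w$ be of kind (b), with $w_s>0$ for a source $s$. By Lemma 9, $\Gamma_s$ is the only component of nonzero $z_s$-degree. So the component of $[\Pi,\Pi]$ of multidegree $w+w(\Gamma_s)$ is
$$2[\Gamma_s,\Pi_w]=\pm2\gamma_sz_s^2\,\partial_{y_s}\wedge\frac{\partial\Pi_w}{\partial s}.$$
Since $\Pi_w$ does not involve $\partial_{y_s}$ and is homogeneous of positive degree in $s$, this vanishes only if $\Pi_w=0$.

*Step 2: the components of kind (c) vanish.* Write such a component as $\Pi_w=\lambda\,a'a''\,\partial_{a_{ik}}\wedge\partial_{a'''}$. After Step 1, every remaining multidegree is nonpositive at each source and nonnegative at each $z_s$. The multidegree $w+w(A_{ik})$ equals $-1$ at $c_i$ and $e_k$. It is zero at all other sources and at all $z_s$.

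In a pair of components contributing to this multidegree, one has degree $-1$ at $c_i$. That one cannot be $P_i$, because of $d_i$. It cannot be $A_{ik'}$ with $k'\ne k$, because of $e_{k'}$. It cannot be $\Gamma_{c_i}$, because of $z_{c_i}$. So it is $A_{ik}$, and the equation is
$$0=[A_{ik},\Pi_w]=\pm\alpha_{ik}\lambda\,u_ia'a''\,\partial_{c_i}\wedge\partial_{e_k}\wedge\partial_{a'''}.$$
Hence $\lambda=0$.

*Step 3: the remaining equations separate.* We now have $\Pi=\delta+\rho$, where $\delta$ has multidegree zero. The linear function
$$\sum_iw_{u_i}+\tfrac12\sum_kw_{f_k}+\tfrac12\sum_sw_{z_s}$$
equals $1$ on every term of (3), and these terms have distinct multidegrees. So $[\Pi,\Pi]=0$ is equivalent to (4) together with
$$[\delta,\delta]=0,\qquad[\delta,m]=0\ \text{ for every term }m\text{ of (3)}.\tag{5}$$

*Step 4: $\delta$ is diagonal.* For a coordinate $x\notin V$ and a linear function $t$, write $\{x,t\}_\delta=x\,C_x(t)$. Since $\delta$ has multidegree zero, $C_x$ is an $R$-linear map preserving the span of each block.

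Evaluate $[\delta,P_i]=0$ on $(c_i,d_i,t)$, where $t$ is a coordinate other than $c_i$ and $d_i$. This gives $\{u_ip_i,t\}_\delta=u_ip_i\,(C_{c_i}+C_{d_i})(t)$, that is,
$$\{p_i,t\}_\delta=p_i\,(C_{c_i}+C_{d_i}-C_{u_i})(t).\tag{6}$$

Taking $t=x\notin V$ in (6) shows that $C_x(p_i)\in Rp_i$ whenever $x\ne c_i,d_i$. For a given $x$, this holds for all four vectors of at least one of the two frames of Lemma 7. An endomorphism of $V\otimes R$ preserving the four lines of a frame is scalar. So every $C_x$ is scalar on $V\otimes R$.

Now (6) gives $\{p_i,t\}_\delta=\lambda_ip_it$ for all $t\in V\otimes R$, with $\lambda_i\in R$. Taking $t=p_i$ gives $\lambda_i=0$. The $p_i$ span $V\otimes R$, so $\{V,V\}_\delta=0$.

Therefore $\delta\in\wedge^2\mathfrak e\otimes R$, where $\mathfrak e$ is spanned by the Euler vector fields $E_b$ of the blocks.

*Step 5: the conditions on $\delta$ are linear with constant coefficients.* For $\delta\in\wedge^2\mathfrak e\otimes R$ we have $[\delta,\delta]=0$. If $m$ has multidegree $w$, then $[\delta,m]=\pm(\iota_w\delta)\wedge m$, where $w(E_b)=w_b$. Each of $P_i,L_k,A_{ik},\Gamma_s$ has a unit coefficient. So for these terms, (5) is equivalent to
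$$\begin{aligned}
\iota_{w(P_i)}\delta&\in\langle E_{c_i},E_{d_i}\rangle,&\qquad\iota_{w(L_k)}\delta&\in\langle E_{e_k}\rangle,\\
\iota_{w(A_{ik})}\delta&\in\langle E_{c_i},E_{e_k}\rangle,&\iota_{w(\Gamma_s)}\delta&\in\langle E_s,E_{y_s}\rangle,
\end{aligned}\tag{7}$$
with spans taken over $R$. These conditions say that $\delta\in Q\otimes R$ for a fixed linear subspace $Q\subset\wedge^2\mathfrak e$.

We claim that (7) implies $[\delta,B_{ik}]=0$. Fix $(i,k)\in\mathcal N$ and drop the indices. Regard $\delta$ as an alternating form on multidegrees.

* Write $\iota_{w(L)}\delta=\lambda E_e$. Pairing with $w(L)$ gives $\lambda=0$.
* Write $\iota_{w(A)}\delta=\lambda E_c+\mu E_e$. Pairing with $w(L)$ gives $\mu=0$, and then pairing with $w(A)$ gives $\lambda=0$.
* Write $\iota_{w(P)}\delta=\lambda E_c+\mu E_d$. Pairing with $w(A)$ gives $\lambda=0$, and then pairing with $w(P)$ gives $\mu=0$.

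Since $w(B)=w(P)+w(L)-w(A)$, we get $\iota_{w(B)}\delta=0$. This proves the claim.

The solutions $\Pi$ are therefore parametrized, functorially in $R$, by the following data:

* an $R$-point $(p,l)$ of $(\operatorname{Inc},\omega)$;
* arbitrary $\alpha_{ik},\gamma_s\in1+\mathfrak m_R$;
* an arbitrary $\delta\in Q\otimes\mathfrak m_R$.

The remaining coefficients are $\beta_{ik}=l_k(p_i)/\alpha_{ik}$. This proves the proposition. ∎

### Proof of Theorem D

Choose $\pi=q+\varepsilon\sigma$ with $\varepsilon\ne0$, as in Proposition 6. The family over $(\operatorname{Pois}^H,\pi)$ is a versal deformation of $(\mathbb P^n,\pi)$. By Proposition 8 and Lemma 7,
$$(\operatorname{Pois}^H,\pi)\cong(\operatorname{Pois}^H,\sigma)\cong(Y,y_0)\times(\mathbb C^M,0)\tag{8}$$
for some $M$.

It remains to locate the subspace $W$ of Lemma 4. A tangent vector $\nu\in\mathfrak X^2_0$ lies in $W$ exactly when $\nu=[\pi,\theta]$ for some $\theta\in\mathfrak X^1$. Projecting to weight zero, we may take $\theta$ to be $H$-invariant. Then $\theta$ is a block-diagonal linear vector field, and $\nu=\varepsilon[\sigma,\theta]$.

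Under the first isomorphism in (8), $\nu$ is thus tangent to the orbit of $\sigma$ under the block-diagonal linear group. This group preserves $\operatorname{Pois}^H$, and it acts on $(p_i,l_k)$ through $GL(V)$ and rescalings. By Lemma 7(3), it preserves the projection to $Y$. Hence $W\subset0\oplus\mathbb C^M$.

In Lemma 4 we may therefore take the $g_i$ to be linear forms on $\mathbb C^M$. This gives
$$(K,0)\cong(Y,y_0)\times(\mathbb C^{M-\dim W},0).$$
The converse was proved at the start of Section 4. ∎
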